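\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IH}{I\!H}
\newcommand{\OS}{OS}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
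\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf Finite generation of Kazhdan--Lusztig\\[4pt] coefficients of graphs}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
The $i$th Kazhdan--Lusztig coefficient of a graph is the dimension of an intersection homology group $\IH_{2i}$, which is functorial for contractions. We determine all contraction-closed classes of graphs on which these functors are finitely generated. They are all finitely generated if and only if $\IH_2$ and $\IH_4$ are, and this happens if and only if just finitely many graphs in the class consist of some $K_{2,m}$ and at most one more vertex. In that case all higher syzygies are finitely generated too, with explicit bounds. On chordal graphs, which include complete graphs and the cones over all trees, $\IH_{2i}$ is generated by graphs with at most $3i+1$ vertices, and this is sharp. The proofs use no Noetherianity theorem.
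\end{quote}}

\section{Introduction}

The reciprocal plane $X_G$ of a graph $G$ is the spectrum of the complex algebra generated by the functions $1/(x_u-x_v)$, where $uv$ is an edge. The coefficient of $t^i$ in the Kazhdan--Lusztig polynomial of $G$ is the dimension of $\IH_{2i}(X_G)$ \cite{EPW}. A contraction $G\to G'$ induces a map $\IH_{2i}(X_{G'})\to \IH_{2i}(X_G)$ \cite[Theorem 3.3]{PY}. Given a family of graphs, one can therefore ask whether all classes of a fixed degree come from finitely many graphs in the family.

This is known in three settings. Proudfoot and Young proved it for complete graphs \cite{PY}. Proudfoot and Ramos proved it for cones over trees with a bounded number of leaves \cite{PR1}, and later for graphs of fixed genus \cite{PR2}. Each proof combines a spectral sequence with a Noetherianity theorem in the style of Sam and Snowden \cite{SS}. Most natural classes of graphs admit no such theorem, because they are not well-quasi-ordered by contraction. The recent Noetherianity theorem of Ai and Shi for graph minors \cite{AS} does not apply either, since these groups are not functorial for edge deletion \cite{PR2}. In this paper we answer the question for every class that is closed under contraction.

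Let $\cG$ be the category of nonempty connected simple graphs and contractions. Here a {\bf contraction} $G\to G'$ is a surjection of vertex sets with connected fibers, such that two distinct vertices of $G'$ are adjacent exactly when an edge joins their fibers. Since $X_G$ does not see loops or multiple edges, we discard them, and we do not require contractions to be homotopy equivalences. We write $v(G)$ for the number of vertices of $G$, and we count graphs up to isomorphism.

Let $\cC\subset\cG$ be a full subcategory that is {\bf contraction-closed}: it contains the target of every contraction whose source it contains. A {\bf module} over $\cC$ is a contravariant functor to finite dimensional $\Q$-vector spaces. The {\bf principal projective} $P_R$ takes $G$ to the vector space with basis the contractions $G\to R$. A module is {\bf finitely generated} if it is a quotient of a finite sum of principal projectives, and it has {\bf type $FP_\infty$} if it has a resolution by such sums. We write $\IH_{2i}$ for the module $G\mapsto \IH_{2i}(X_G;\Q)$.

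\subsection{The classification}

Call a connected graph an {\bf obstruction of size $m$} if it is $K_{2,m}$, or if it becomes $K_{2,m}$ when one vertex is deleted. Our main result is proved in Section \ref{sec:obstructions}.

\begin{theorem}\label{main}
For any contraction-closed $\cC\subset\cG$, the following are equivalent.
\begin{enumerate}
\item The modules $\IH_2$ and $\IH_4$ are finitely generated over $\cC$.
\item For every $i$, the module $\IH_{2i}$ is finitely generated over $\cC$.
\item For every $i$, the module $\IH_{2i}$ has type $FP_\infty$ over $\cC$.
\item There are only finitely many obstructions in $\cC$.
\end{enumerate}
\end{theorem}

The positive half of the theorem is effective.

\begin{theorem}\label{effective}
Suppose that every obstruction in $\cC$ has size at most $b$, where $b\geq 1$. Then $\IH_{2i}$ has a resolution whose $j$th term is a finite sum of modules $P_R$ with
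\[
v(R)\;\leq\; \tfrac12 b\,d^3+2d+1,\qquad\text{where } d=3i+j.
\]
\end{theorem}

If $\cC$ is also closed under passing to connected induced subgraphs, then condition (4) says simply that $\cC$ omits some $K_{2,m}$. Thus finite generation holds for outerplanar graphs, for graphs of bounded independence number, and for graphs of bounded genus. It fails for series-parallel graphs, and hence for planar graphs and for $\cG$ itself.

\subsection{Chordal graphs and cones over trees}

A graph is {\bf chordal} if it has no induced cycle of length greater than three. Connected chordal graphs form a contraction-closed class, and for this class we find the exact degree of generation. The next two theorems are proved in Section \ref{sec:chordal}.

\begin{theorem}\label{chordal}
Over the connected chordal graphs, $\IH_{2i}$ has a resolution whose $j$th term is a finite sum of modules $P_R$ with $v(R)\leq 3i+j+1$. It is not generated by graphs with fewer than $3i+1$ vertices.
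\end{theorem}

\begin{remark}
Modules over this class are not Noetherian. Ding found an infinite antichain of interval graphs for the induced minor order \cite{Ding}. Their cones form an antichain for contraction, and so generate a submodule of the constant module that is not finitely generated.
\end{remark}

The cone over a tree is chordal. In \cite{PR1} only edges of the tree may be contracted, and finite generation then fails if the number of leaves is unrestricted. Contracting an edge at the cone point amounts to deleting a vertex of the tree, and Theorem \ref{chordal} shows that this one further operation suffices. For {\em every} tree $T$ with more than $3i$ vertices, $\IH_{2i}(X_{\cone(T)})$ is spanned by classes from the graphs $\cone(T/e)$ and $\cone(T-v)$. We also obtain a bound on the degree of generation in the original setting.

\begin{theorem}\label{trees}
Let $T$ be a tree with at most $l$ leaves, where $l\geq 2$. If $T$ has more than $3il$ edges, then $\IH_{2i}(X_{\cone(T)})$ is spanned by the images of the groups $\IH_{2i}(X_{\cone(T/e)})$.
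\end{theorem}

\subsection{Methods}

We detect generators and syzygies with a cube of contractions, which plays the role that the complex computing FI-homology plays in \cite{CE}. Such cubes appear in chromatic homology \cite{HR} and in the sheaf homology of geometric lattices \cite{ET}. In Section \ref{sec:resolution} we use the results of \cite{BHMPW} to resolve the dual of $\IH_{2i}$ by Orlik--Solomon algebras. This works for any matroid. The terms are dual to those in the spectral sequence of \cite{PY}, but having an exact complex lets us avoid uncontrolled subquotients. Section \ref{sec:vanishing} contains two vanishing lemmas for the terms of the resolution, and Section \ref{sec:fg} applies them.

\section{Modules and sheaves}

\subsection{The cube complex}

Let $M$ be a matroid on a set $E$. A {\bf sheaf} on $M$ is a covariant functor $\cS$ from the lattice of flats to finite dimensional $\Q$-vector spaces. We evaluate $\cS$ on an arbitrary subset of $E$ by taking its closure. For $T\subset E$, put
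\[
C^j(T;\cS):=\bigoplus_{S\subset T,\ |S|=j}\cS(S).
\]
The differential is the sum of the maps $\cS(S)\to\cS(S\cup e)$, with the usual signs. We denote the cohomology by $H^j(T;\cS)$. Short exact sequences of sheaves give long exact sequences in cohomology. We will use two further elementary facts.
\begin{itemize}
\item[(C1)] If $e\in T$ and $\cS(S)\to\cS(S\cup e)$ is an isomorphism for every $S\subset T\smallsetminus e$, then $C^\bullet(T;\cS)$ is acyclic.
\item[(C2)] Suppose that $e\notin T$, and put $\cS_e(S):=\cS(S\cup e)$. The subsets containing $e$ span a subcomplex of $C^\bullet(T\cup e;\cS)$, so there is an exact sequence
\[
H^{j-1}(T;\cS_e)\to H^j(T\cup e;\cS)\to H^j(T;\cS)\to H^j(T;\cS_e).
\]
\end{itemize}
In particular, the cohomology vanishes if $T$ contains a loop, and it is unchanged when we remove one of two parallel elements of $T$.

A sheaf on a graph $\Gamma$ is a sheaf on its matroid, and we write $H^j(\Gamma;\cS)$ when $T$ is the set of all edges. We identify a flat with the corresponding spanning subgraph. Its components are induced subgraphs. A flat of corank $c$ in a connected graph has $c+1$ components.

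\subsection{A criterion for finite generation}

Let $A$ be a module over $\cC$, and let $G$ be a graph in $\cC$. Then $F\mapsto A(G/F)^*$ is a sheaf on $G$, which we denote by $A^*$.

\begin{proposition}\label{criterion}
The module $A$ is generated by graphs with at most $n$ vertices if and only if $H^0(G;A^*)=0$ whenever $v(G)>n$. Suppose that $n_0\leq n_1\leq\cdots$ and that $H^j(G;A^*)=0$ whenever $v(G)>n_j$. Then $A$ has a resolution whose $j$th term is a finite sum of modules $P_R$ with $v(R)\leq n_j$.
\end{proposition}

\begin{proof}
The space $H^0(G;A^*)$ is dual to the cokernel of $\bigoplus_e A(G/e)\to A(G)$. Every contraction that is not an isomorphism factors through some $G/e$, so the first statement follows by induction on $v(G)$.

The sheaf $P_R^*$ is a direct sum over contractions $\varphi:G\to R$. The summand for $\varphi$ is $\Q$ on the sets of edges contracted by $\varphi$ and zero elsewhere. By (C1), it is acyclic if $v(G)>v(R)$. Now choose a surjection $P\to A$, where $P$ is a finite sum of modules $P_R$ with $v(R)\leq n_0$, and let $A'$ be its kernel. For $v(G)>n_0$ we have $H^j(G;A'^*)\cong H^{j+1}(G;A^*)$. We may therefore repeat the construction with $A'$ and the sequence $n_1\leq n_2\leq\cdots$.
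\end{proof}

\section{A resolution by Orlik--Solomon algebras}\label{sec:resolution}

In this section $M$ is a loopless matroid of rank $r$ on $E$.

\subsection{Orlik--Solomon sheaves}

The Orlik--Solomon algebra $\OS^\bullet(M)$ is generated by anticommuting classes $\omega_e$ of degree one, and parallel elements give the same class. We need the following facts \cite[Chapter 3]{OT}.
\begin{itemize}
\item A monomial $\omega_I$ is nonzero exactly when $I$ is independent. For any order on $E$, the monomials containing no broken circuit form a basis. The algebra of a restriction of $M$ is a subalgebra.
\item There is a {\bf Brieskorn decomposition} $\OS^k(M)=\bigoplus_X\OS^k(X)$, where $X$ runs over flats of rank $k$.
\item The derivation $\partial$ with $\partial\omega_e=1$ makes $\OS^\bullet(M)$ into a complex, which is exact if $r>0$.
\item If $e$ is parallel to no other element, there is a {\bf residue} map $\OS^k(M)\to\OS^{k-1}(M/e)$ with kernel $\OS^k(M\smallsetminus e)$. It takes $\omega_e\omega_I$ to $\omega_I$.
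\end{itemize}

For a flat $K$, define a sheaf on $M$ by
\[
\cO^k_K(F):=\begin{cases}\OS^k(K/F)&\text{if }F\subset K,\\ 0&\text{otherwise.}\end{cases}
\]
The transition maps are the algebra maps that kill $\omega_e$ when $e$ is contracted and preserve the other generators. Note that $H^j(T;\cO_K^k)=H^j(T\cap K;\cO_K^k)$, which depends only on the restriction of $M$ to $K$.

\subsection{Intersection cohomology}

The graded M\"obius algebra of $M$ has a basis $\{y_F\}$ indexed by flats, with $\deg y_F=\rk F$. The product $y_Fy_{F'}$ is $y_{F\vee F'}$ if the ranks add, and zero otherwise. Let $\mm$ be the ideal of positive degree elements. We write $y_e$ for the class of the flat spanned by $e$, and $y_I:=\prod_{e\in I}y_e$.

Let $P_M(t)$ be the Kazhdan--Lusztig polynomial. It has constant term $1$, and degree less than $r/2$ when $r>0$. We use the following results of Braden, Huh, Matherne, Proudfoot, and Wang; see Sections 1.2 and 1.3 of their paper for a summary.

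\begin{theorem}[\cite{BHMPW}]\label{input}
There is a graded module $N=\IH(M)$ over the graded M\"obius algebra with the following properties.
\begin{enumerate}
\item There are perfect pairings $N^d\times N^{r-d}\to\Q$ for which each $y_F$ is self-adjoint.
\item For each flat $F$, the module $y_FN$ is isomorphic to $\IH(M/F)$, shifted up by $\rk F$.
\item The Poincar\'e polynomial of $N/\mm N$ is $P_M(t)$, and that of $N$ is $\sum_Ft^{\rk F}P_{M/F}(t)$.
\end{enumerate}
\end{theorem}

Define sheaves on $M$ by
\[
\cN^d(F):=y_FN^d\qquad\text{and}\qquad \cP^d(F):=y_FN^d\Big/\sum_e y_ey_FN^{d-1}.
\]
The transition map for $F\subset F'$ is $y_Fn\mapsto y_{F'}n$. This is well defined because $y_F$ divides $y_{F'}$.

Suppose that $M$ is the matroid of a graph $G$. Then $N$ is the intersection cohomology of the arrangement Schubert variety, a compactification of $X_G$. Its quotient $\cP^i(F)$ is the stalk in degree $2i$ of the intersection complex along the stratum indexed by $F$, and a normal slice identifies this stalk with $\IH^{2i}(X_{G/F})$ \cite[Section 1.3]{BHMPW}. The maps between these groups in \cite[Theorem 3.3]{PY} are restrictions to slices, so they commute with the surjections from $N$. Hence
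\[
\cP^i\cong \IH_{2i}^*
\]
as sheaves on $G$.

\subsection{The resolution}

For a flat $K$, let $m(K,d)$ be the coefficient of $t^{\crk K-d}$ in $P_{M/K}(t)$. This number vanishes unless $\crk K\leq 2d$. For $d=0$ or $d=1$, it is $1$ if $\crk K=d$ and zero otherwise.

\begin{theorem}\label{resolution}
For each $i$, there is an exact sequence of sheaves
\[
0\to\cT_i\to\cdots\to\cT_1\to\cT_0\to\cP^i\to 0,\qquad\text{with}\qquad
\cT_k\cong\bigoplus_K\big(\cO_K^k\big)^{\oplus m(K,\,i-k)}.
\]
\end{theorem}

\begin{proof}
For each flat $K$, choose a graded complement $V_K$ to $\mm y_KN$ in $y_KN$. By Theorem \ref{input}, its Poincar\'e polynomial is $t^{\rk K}P_{M/K}(t)$. The space $\mm y_KN$ is the sum of the spaces $y_{K'}N$ with $K'$ covering $K$. Downward induction shows that $y_FN=\sum_{K\supset F}V_K$. When $F=\emptyset$, the sum is direct by a dimension count. Therefore
\begin{equation}\label{split}
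y_FN=\bigoplus_{K\supset F}V_K\qquad\text{for every flat $F$.}
\end{equation}
The pairing identifies the dual of $\cN^d(F)\cong N^d/\ker(y_F)$ with the degree $r-d$ part of $y_FN$. The duals of the transition maps are the inclusions. Thus \eqref{split} gives an isomorphism of sheaves
\begin{equation}\label{Nsplit}
\cN^d\cong\bigoplus_K\big(\cO^0_K\big)^{\oplus m(K,d)}.
\end{equation}

For any sheaf $\cS$, define a new sheaf by
\[
(\Phi_k\cS)(F):=\bigoplus_{\substack{X\supset F\\ \rk X=\rk F+k}}\OS^k(X/F)\otimes\cS(X).
\]
For $F\subset F'$, the transition map on the summand indexed by $X$ is the tensor product of the natural maps $\OS^k(X/F)\to\OS^k((X\vee F')/F')$ and $\cS(X)\to\cS(X\vee F')$. The first of these vanishes unless $\rk (X\vee F')=\rk F'+k$. The functor $\Phi_k$ is additive, and the Brieskorn decomposition shows that $\Phi_k\cO^0_K\cong\cO_K^k$. Put $\cT_k:=\Phi_k\cN^{i-k}$. By \eqref{Nsplit}, this sheaf has the required form.

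Concretely, $\cT_k(F)$ is the subspace of $\OS^k(M/F)\otimes N$ spanned by the elements
\[
\omega_I\otimes y_Iy_Fn,\qquad I\subset E\smallsetminus F,\quad |I|=k,\quad n\in N^{i-k},
\]
and the transition map replaces $y_F$ with $y_{F'}$. The operator $\partial\otimes 1$ takes such an element to
\[
\sum_{e\in I}\pm\,\omega_{I\smallsetminus e}\otimes y_{I\smallsetminus e}\,y_F\,(y_en)\;\in\;\cT_{k-1}(F).
\]
This operator commutes with the transition maps. Indeed, if $I$ is an independent subset of $M/F'$, the same formula holds at $F'$. Otherwise $y_Iy_{F'}=0$, and both composites vanish.

The cokernel of $\cT_1\to\cT_0$ is $\cP^i$ by definition. Finally, \eqref{split} and the Brieskorn decomposition give an isomorphism of complexes
\[
\cT_\bullet(F)\cong\bigoplus_{K\supset F}\big(\OS^\bullet(K/F),\partial\big)\otimes V_K^{\,i+\rk F}.
\]
The summands with $K\neq F$ are exact, and the remaining summand is concentrated in degree zero.
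\end{proof}

Breaking the resolution into short exact sequences gives the following.

\begin{corollary}\label{reduction}
Suppose that $H^j(T;\cP^i)\neq 0$. Then there exist $0\leq k\leq i$ and a flat $K$ such that
\[
3k+\crk K\leq 3i\qquad\text{and}\qquad H^{j+k}(T\cap K;\cO_K^k)\neq 0.
\]
\end{corollary}

\section{Orlik--Solomon sheaves of graphs}\label{sec:vanishing}

In this section $\Gamma$ is a simple graph, not necessarily connected. We prove two vanishing lemmas for the sheaf $\cO^k_\Gamma:F\mapsto\OS^k(\Gamma/F)$. By the components of a set of edges, we mean the components of the corresponding spanning subgraph.

\subsection{Vertex covers}

\begin{lemma}\label{cover}
Let $T$ be a set of edges of $\Gamma$. If $H^j(T;\cO^k_\Gamma)\neq 0$, then some set of at most $j+2k$ vertices meets every edge of $T$.
\end{lemma}

\begin{proof}
Order the $k$-element sets of edges, and filter $\cO^k_\Gamma$ by the spans of initial segments of the monomials $\omega_I$. Some graded piece $\cS$, indexed by a set $I$, has $H^j(T;\cS)\neq 0$. The space $\cS(S)$ is zero if $\omega_I$ lies in the span of the earlier monomials in $\cO^k_\Gamma(S)$. Otherwise it has basis $\omega_I$.

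Given $S\subset T$, let $U$ be the set of vertices in those components of $S$ that contain an endpoint of an edge of $I$. Let $S_0$ be the set of edges of $S$ in these components. Then $S_0$ determines $U$, and $|U|\leq |S_0|+2k$.

We claim that the vanishing of $\cS(S)$ depends only on $S_0$. Whether $I$ is a forest in $\Gamma/S$ depends only on $S_0$. If it is, then $\omega_I$ lies in the Brieskorn summand of the flat that $I$ spans in $\Gamma/S$. The non-loop edges of this flat have both ends in $U$, and both these edges and their matroid depend only on $S_0$. Every monomial that is not supported on these edges is zero or lies in another summand. This proves the claim.

Filter $C^\bullet(T;\cS)$ by $|S_0|$. The associated graded complex is a direct sum over the possible sets $S_0$ with $\cS(S_0)\neq 0$. The summand for $S_0$ has a basis indexed by the sets $S_0\cup S'$, where $S'$ is any set of edges of $T$ that miss $U$. By (C1), this summand is acyclic unless $U$ meets every edge of $T$. In that case it is concentrated in degree $|S_0|$. Since $H^j(T;\cS)\neq 0$, this must occur for some $S_0$ with $|S_0|=j$.
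\end{proof}

\subsection{Simplicial vertices}

A vertex is {\bf simplicial} if its neighbors form a clique. An {\bf elimination sequence} is a list of distinct vertices $w_1,\ldots,w_s$ such that each $w_a$ is simplicial and not isolated in $\Gamma-\{w_1,\ldots,w_{a-1}\}$.

\begin{lemma}\label{simplicial}
If $\Gamma$ has an elimination sequence of length $s$, then $H^j(\Gamma;\cO^k_\Gamma)=0$ for all $j<s-2k$.
\end{lemma}

The induction requires a larger class of sheaves. Let $Q$ be a clique in $\Gamma$. The components of any set of edges induce a partition of $Q$, so a functor $\cA$ on the lattice of partitions of $Q$ defines a sheaf on $\Gamma$. We say that $\cA$ is {\bf marked} by $R\subset Q$ if merging two blocks disjoint from $R$ always induces an isomorphism. We then call $\cA$ a {\bf clique factor of weight} $|R|$.

\begin{proof}[Proof of Lemma \ref{simplicial}]
We prove the following statement by induction on $s$, for all $k$ and $l$.
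\begin{itemize}
\item[$(*)$] If $\cS$ is the tensor product of $\cO^k_\Gamma$ with clique factors of total weight at most $l$, then $H^j(\Gamma;\cS)=0$ for $j<s-2k-l$.
\end{itemize}
We first record a consequence of $(*)$. For an edge $xy$, let $\cJ_{xy}$ be the subsheaf of the constant sheaf $\Q$ supported on the flats containing $xy$. The quotient $\Q/\cJ_{xy}$ is a clique factor of weight $1$, and there is an exact sequence
\[
H^{j-1}\big(\Gamma;\cS\otimes(\Q/\cJ_{xy})\big)\to H^j(\Gamma;\cS\otimes\cJ_{xy})\to H^j(\Gamma;\cS).
\]
So if $(*)$ holds for a given graph, then it still holds after tensoring $\cS$ with any number of sheaves $\cJ_{xy}$, by induction on that number.

There is nothing to prove when $s=0$. Otherwise let $w=w_1$, let $\Lambda\neq\emptyset$ be its set of neighbors, and let $\Gamma'=\Gamma-w$. Fix $j<s-2k-l$.

\medskip\noindent{\em Step 1: passing to $\Gamma'$.}
For any sheaf $\cS$ on $\Gamma$ and any $u\in\Lambda$, define sheaves on $\Gamma'$ by
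\[
\cS_0(S):=\cS(S)\qquad\text{and}\qquad\cS_u(S):=\cS(S\cup wu).
\]
The sets with at least two edges at $w$ span a subcomplex of $C^\bullet(\Gamma;\cS)$. Filter it by the set of edges at $w$. If $wu$ and $wu'$ are both present, then the edge $uu'$ lies in their closure, so each graded piece is acyclic by (C1). It follows that $H^\bullet(\Gamma;\cS)$ is the hypercohomology on $\Gamma'$ of the two term complex
\begin{equation}\label{twoterm}
\cS_0\to\bigoplus_{u\in\Lambda}\cS_u.
\end{equation}
In particular, $H^j(\Gamma;\cS)=0$ provided that
\[
H^j(\Gamma';\cK)=0\qquad\text{and}\qquad H^{j-1}(\Gamma';\cL)=0.
\]
Here we may take $\cK$ and $\cL$ to be either the source and target of \eqref{twoterm}, or its kernel and cokernel.

\medskip\noindent{\em Step 2: the Orlik--Solomon factor.}
Let $\cS$ be as in $(*)$. Every clique containing $w$ lies in $\Lambda\cup w$. We combine the factors on these cliques into one factor $\cA$ on $\Lambda\cup w$, marked by the union $R$ of their marks. (If there are none, then $\cA$ is constant and $R=\emptyset$.) Thus
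\[
\cS=\cO^k_\Gamma\otimes\cA\otimes\cR,
\]
where $\cR$ is a product of factors on cliques of $\Gamma'$, of total weight at most $l-|R|$.

Let $\cO'\subset\cO^k_\Gamma$ be the subsheaf spanned by monomials in the edges of $\Gamma'$. Once an edge $wu$ is contracted, each other edge $wu'$ has the same endpoints as $uu'$. Hence $\cO^k_\Gamma/\cO'$ vanishes on every set containing an edge at $w$. On the remaining sets, and for $k\geq 1$, we have
\[
(\cO^k_\Gamma/\cO')_0\cong\cO^{k-1}_{\Gamma'}\otimes\cB.
\]
Here $\cB(S)$ has a basis consisting of the blocks $[u]$ of the partition of $\Lambda$ induced by $S$, and $\alpha\otimes[u]$ corresponds to $\alpha\,\omega_{wu}$. To see that this is an isomorphism, order the edges of the simplification of $\Gamma/S$ so that those at $w$ come last. A set then contains no broken circuit exactly when it consists of such a set in $\Gamma'/S$ and at most one edge at $w$.

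Order $\Lambda$, and filter $\cB$ by the spans of initial segments of the elements $[u]$. The graded piece for $u$ is $\Q$ if no earlier vertex lies in the block of $u$, and zero otherwise. This is a clique factor marked by $\{u\}$. The factor $\cA_0$ is marked by $R\smallsetminus w$. Since
\[
j<s-2k-l=(s-1)-2(k-1)-(l+1),
\]
the inductive hypothesis shows that $(\cO^k_\Gamma/\cO')\otimes\cA\otimes\cR$ has no cohomology in degree $j$. For $k=0$, this sheaf is zero.

\medskip\noindent{\em Step 3: the clique factor.}
It remains to treat $\cO'\otimes\cA\otimes\cR$. For this sheaf, \eqref{twoterm} is the tensor product of $\cO^k_{\Gamma'}\otimes\cR$ with the map
\begin{equation}\label{Amap}
\cA_0\to\bigoplus_{u\in\Lambda}\cA_u
\end{equation}
of functors on the partitions of $\Lambda$.

Suppose that $w\in R$. Then $\cA_0$ is marked by $R\smallsetminus w$, and $\cA_u$ is marked by $(R\smallsetminus w)\cup u$. Thus the total weight is at most $l-1$ in the source and at most $l$ in the target. The inductive hypothesis gives both vanishing statements of Step 1.

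Suppose that $w\notin R$. Then all terms of \eqref{Amap} are marked by $R$, and so is the cokernel. The inductive hypothesis gives the required vanishing for the cokernel.

Now consider the kernel. If a partition of $\Lambda$ has a block disjoint from $R$, then $\cA_0\to\cA_u$ is an isomorphism at that partition for any $u$ in the block. So the kernel is supported on partitions with at most $|R|$ blocks. It therefore has a filtration by one dimensional functors $\delta_\pi$, each supported on a single partition $\pi$ with $p\leq|R|$ blocks.

Choose representatives $u_1,\ldots,u_p$ for the blocks of $\pi$. Let $\mathcal D$ be the functor that is $\Q$ when these lie in distinct blocks and zero otherwise. It is marked by $\{u_1,\ldots,u_{p-1}\}$, so its weight is at most $|R|-1$. We have
\[
\delta_\pi\cong\mathcal D\otimes\bigotimes\cJ_{xy},
\]
where $xy$ runs over pairs in a common block of $\pi$. As noted at the start, the factors $\cJ_{xy}$ do not affect the vanishing range. The inductive hypothesis, with total weight $l-1$, thus gives $H^j(\Gamma';\cO^k_{\Gamma'}\otimes\cR\otimes\delta_\pi)=0$. This is the required vanishing for the kernel.
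\end{proof}

\section{Finite generation}\label{sec:fg}

\subsection{Chordal graphs and trees}\label{sec:chordal}

\begin{proof}[Proof of Theorem \ref{chordal}]
Let $G$ be connected and chordal, and suppose that $H^j(G;\cP^i)\neq0$. Choose $k$ and $K$ as in Corollary \ref{reduction}. The components of $K$ are induced subgraphs of $G$, so they are chordal. Every nonempty chordal graph has a simplicial vertex, and deleting a simplicial vertex never disconnects a graph. Thus $K$ has an elimination sequence of length $\rk K$. Lemma \ref{simplicial} gives $\rk K\leq j+3k$, and therefore
\[
v(G)-1=\rk K+\crk K\leq 3i+j.
\]
The first statement now follows from Proposition \ref{criterion}.

For sharpness, let $G$ be the cone over $i$ disjoint paths, each with three vertices. It is chordal and has $3i+1$ vertices. Its matroid is a direct sum of $i$ copies of the matroid of $K_4$ minus an edge, whose Kazhdan--Lusztig polynomial is $1+t$. These polynomials are multiplicative for direct sums \cite{EPW}, so $\IH_{2i}(X_G)\neq 0$. Contracting an edge replaces one summand by a matroid of rank two, whose polynomial is $1$. Hence $\IH_{2i}(X_{G/e})=0$ for every edge $e$.
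\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Regard $T$ as a set of edges of $\cone(T)$. If the images do not span, then $H^0(T;\cP^i)\neq 0$. Choose $k$ and $K$ as in Corollary \ref{reduction}.

At most $l$ edges of $T$ leave any given subtree, since they lead to distinct leaves. In particular, every vertex of $T$ has degree at most $l$. By Lemma \ref{cover}, we have $|T\cap K|\leq 3kl$. Each edge of $T\smallsetminus K$ leaves a component of $K$ that misses the cone point. There are $\crk K$ such components, and each is a subtree. So $T$ has at most $(3k+\crk K)\,l\leq 3il$ edges.
\end{proof}

\subsection{Classes with finitely many obstructions}

A {\bf vertex cover} of a graph is a set of vertices that meets every edge.

\begin{lemma}\label{common}
Let $\cC$ and $b$ be as in Theorem \ref{effective}, and let $U$ be a vertex cover of a graph $G$ in $\cC$. Then two nonadjacent vertices $u,v\in U$ have at most $b|U|$ common neighbors outside $U$.
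\end{lemma}

\begin{proof}
To {\em collapse} a component of $G-\{u,v\}$ will mean the following. If it has neighbors of both $u$ and $v$, we contract it to a point. Otherwise we contract it into whichever of $u$ and $v$ it is attached to. This never makes $u$ adjacent to $v$. Collapsing all components gives some $K_{2,m}$, so $m\leq b$. The components that miss $U$ are single vertices, so they account for at most $b$ common neighbors.

Let $C$ be a component with $c\geq 1$ vertices in $U$, and with $p$ common neighbors of $u$ and $v$ outside $U$. No edge joins two vertices outside $U$. So we can make $C\cap U$ connected by adding at most $c-1$ vertices of $C$, each of which lowers the number of components. Let $W$ be the set of those $p$ common neighbors that were not added. Then $|W|\geq p-c+1$, and $C-W$ is connected.

Contract $C-W$ to a vertex $a$, and collapse all other components. Deleting $a$ from the result leaves some $K_{2,m}$ with $m\geq|W|$. Hence $p\leq b+c-1\leq bc$. Summing over components, we find at most $b+b(|U|-2)$ common neighbors outside $U$.
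\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Suppose that $G$ lies in $\cC$ and that $H^j(G;\cP^i)\neq 0$. Choose $k$ and $K$ as in Corollary \ref{reduction}, and put $c=\crk K$. Then $j+3k+c\leq d$. By Lemma \ref{cover}, the graph $K$ has a vertex cover $U$ with $|U|\leq j+3k$. The vertices outside $U$ are of three types.

At most $c+1$ of them are isolated in $K$.

Those that are simplicial and not isolated in $K$ are pairwise nonadjacent in $K$, so they form an elimination sequence. By Lemma \ref{simplicial}, there are at most $j+3k$ of them.

Each remaining vertex is a common neighbor in $K$ of two vertices $u,v\in U$ that are not adjacent in $K$. These two lie in one component of $K$, so they are not adjacent in $G$ either. Fix such a pair, and contract each of the other $c$ components of $K$ to a point. We obtain a graph in $\cC$. The $c$ new vertices and the surviving vertices of $U$ form a vertex cover of it, of size at most $d$. By Lemma \ref{common}, this pair accounts for at most $bd$ vertices. There are at most $d^2/2$ pairs.

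Altogether,
\[
v(G)\leq 2(j+3k)+c+1+\tfrac12bd^3\leq 2d+1+\tfrac12bd^3.
\]
The theorem follows from Proposition \ref{criterion}.
\end{proof}

\subsection{Generators on obstructions}\label{sec:obstructions}

To find generators, we compare a graph $G$ with a graph $G^+$ obtained by adding edges. The sheaf $\cO^k_{G^+}$ may be evaluated on sets of edges of $G$. It then becomes a sheaf on $G$ that contains $\cO^k_G$.

We use the following observation twice. Suppose that a simple graph has an edge $xy$, and two vertices $w$ and $w'$ that each have neighbor set $\{x,y\}$.
\begin{itemize}
\item[$(\dagger)$] If an element of $\OS^1$ is killed by contracting $xw$ and also by contracting $xw'$, then it is zero.
\end{itemize}
Indeed, the first kernel is spanned by $\omega_{xw}$ and $\omega_{yw}-\omega_{xy}$, and the second is spanned by $\omega_{xw'}$ and $\omega_{yw'}-\omega_{xy}$. These four elements are independent.

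Throughout, we denote the two parts of $K_{2,m}$ by $\{u,v\}$ and $W$.

\begin{proposition}\label{degree1}
Let $G=K_{2,m}$ with $m\geq 2$. Then $H^0(G;\cP^1)\cong H^1(G;\cO^1_G)\neq 0$.
\end{proposition}

\begin{proof}
For $i=1$, Theorem \ref{resolution} gives an exact sequence $0\to\cO^1_G\to\cT_0\to\cP^1\to 0$. The sheaf $\cT_0$ is a sum of sheaves $\cO^0_K$ with $K$ nonempty, so it is acyclic by (C1). This gives the isomorphism.

Let $G^+=G+uv$. The quotient $\cO^1_{G^+}/\cO^1_G$ is $\Q$ at the empty set. It vanishes elsewhere, because contracting any edge of $G$ makes $u$ and $v$ adjacent. Its $H^0$ is therefore $\Q$. By $(\dagger)$, we have $H^0(G;\cO^1_{G^+})=0$. So the connecting map embeds $\Q$ in $H^1(G;\cO^1_G)$.
\end{proof}

This class reflects the known fact that the Kazhdan--Lusztig polynomial of $K_{2,m}$ exceeds that of the thagomizer graph $K_{2,m}+uv$ by $t$ \cite{GPY}.

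\begin{proposition}\label{degree2}
Suppose that $G-a=K_{2,m}$ with $m\geq 6$. Assume that either $G=K_{3,m}$, or $a$ is adjacent to $u$, to $v$, and to at least two vertices of $W$. Then $H^0(G;\cP^2)\neq 0$.
\end{proposition}

\begin{proof}
Take $i=2$ in Theorem \ref{resolution}. Then $\cT_2=\cO^2_G$, and $\cT_0$ is acyclic as before. We obtain an exact sequence
\[
H^1(G;\cO^2_G)\to H^1(G;\cT_1)\to H^1(G;\cT_1/\cT_2)\cong H^0(G;\cP^2).
\]
The edges of $G-a$ form a flat $K$ of corank one, so $\cO^1_K$ is a summand of $\cT_1$. By Proposition \ref{degree1}, the middle group is nonzero. It therefore suffices to prove that $H^1(G;\cO^2_G)=0$.

Let $D$ be the set of edges of the triangle $uva$ that are missing from $G$, and put $G^+=G+D$. Thus $D$ is either $\{uv\}$ or the whole triangle. We will show that
\[
H^1(G;\cO^2_{G^+})=0\qquad\text{and}\qquad H^0(G;\cO^2_{G^+}/\cO^2_G)=0,
\]
which is enough by the long exact sequence.

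Let $E$ be the edge set of $G$. For $A\subset D$, put $\cS_A(S):=\cO^2_{G^+}(S\cup A)$. We claim that $H^1(E\cup B;\cS_A)=0$ for all disjoint $A,B\subset D$. If $A\cup B=D$, then we are using all edges of the multigraph $G^+/A$. If it has a loop, the cohomology vanishes. Otherwise we may pass to its simplification, in which $W$ is an elimination sequence of length $m\geq 6$, and Lemma \ref{simplicial} applies. If there is an edge $e\in D\smallsetminus(A\cup B)$, then (C2) gives an exact sequence
\[
H^1(E\cup B\cup e;\cS_A)\to H^1(E\cup B;\cS_A)\to H^1(E\cup B;\cS_{A\cup e}).
\]
The claim follows by downward induction on $|A\cup B|$. The case $A=B=\emptyset$ is the first vanishing statement.

For the second, let $\alpha\in\OS^2(G^+)$ be an element whose image in $\OS^2(G^+/f)$ lies in $\OS^2(G/f)$ for every $f\in E$. We must show that $\alpha\in\OS^2(G)$. Let $\rho\in\OS^1(G^+/uv)$ be the residue of $\alpha$ along $uv$, and let $w\in W$ be a neighbor of $a$. No edge becomes parallel to $uv$ when $aw$ is contracted. So this contraction commutes with the residue map, and the residue map kills $\OS^2(G/aw)$. Hence $\rho$ is killed by contracting $aw$. There are at least two choices for $w$, so $(\dagger)$, applied to the simplification of $G^+/uv$, gives $\rho=0$. In other words, $\alpha\in\OS^2(G^+\smallsetminus uv)$. This completes the proof if $D=\{uv\}$.

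If $G=K_{3,m}$, then by symmetry $\alpha\in\OS^2(G^+\smallsetminus e)$ for all three edges $e\in D$. The same holds for each component of $\alpha$ in the Brieskorn decomposition. A rank two flat other than $D$ contains at most one edge of $D$, so its component lies in $\OS^2(G)$. The component for $D$ lies on three distinct lines in the plane $\OS^2(D)$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{effective} shows that (4) implies (3), and clearly (3) implies (2) and (2) implies (1). Assume (1). By Propositions \ref{criterion} and \ref{degree1}, there is a number $b$ such that $K_{2,m}$ does not lie in $\cC$ for any $m\geq b$.

Suppose that $G$ lies in $\cC$ and that $G-a=K_{2,m}$, where $m\geq 2b+6$. Let $W_1\subset W$ be the set of neighbors of $a$, and let $W_0=W\smallsetminus W_1$.

If $a$ were adjacent to exactly one of $u$ and $v$, then contracting that edge would give $K_{2,m}$. So $a$ is adjacent to both or to neither. If $W_1$ were empty, then $G$ would be $K_{2,m+1}$, since it is connected. So $W_1$ is nonempty, and contracting $W_1\cup a$ to a point gives $K_{2,|W_0|+1}$. Hence $|W_0|<b$ and $|W_1|>b+6$. Finally, suppose that $a$ is adjacent to neither $u$ nor $v$. Then $W_0$ is empty, because otherwise contracting $W_0\cup\{u,v\}$ to a point would give $K_{2,|W_1|}$.

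Thus $G$ satisfies the hypotheses of Proposition \ref{degree2}, and $H^0(G;\cP^2)\neq0$. Since $\IH_4$ is finitely generated, Proposition \ref{criterion} bounds $m$. This proves (4).
\end{proof}

\subsection{Examples}

We finish by locating all generators of $\IH_2$, and by showing that $\IH_4$ cannot be omitted from Theorem \ref{main}(1).

\begin{example}\label{IH2}
We claim that $H^0(G;\cP^1)\neq 0$ exactly when $G$ is $K_4$, $K_4$ minus an edge, or $K_{2,m}$ with $m\geq 2$. Among graphs with at most four vertices, $\IH_2$ is nonzero only on $K_4$, $K_4$ minus an edge, and $K_{2,2}$. So assume that $n=v(G)\geq 5$.

Let $G^+$ be the complete graph on the same vertices. The rule $\omega_{uv}\mapsto(x_u-x_v)^2$ identifies $\cO^1_{G^+}(S)$ with the space of translation invariant quadratic forms in variables indexed by the components of $S$. For any connected multigraph $\Gamma$ with $n$ vertices, this sheaf has no cohomology in degrees below $n-3$. Indeed, (C1) and (C2) reduce this to the case of a tree, by induction on the number of edges. For a tree, the complex is the quadratic part of $\bigotimes_e\big(\Q[x_e]\to\Q\big)$. The cohomology of this tensor product is the ideal generated by $\prod_e x_e$, which has no quadratic part when $n\geq 4$.

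It follows that
\[
H^0(G;\cP^1)\cong H^1(G;\cO^1_G)\cong H^0(G;\cO^1_{G^+}/\cO^1_G).
\]
An element of the last group is a combination of non-edges that is killed by every edge contraction. Suppose that $uv$ has nonzero coefficient. Then every edge meets $\{u,v\}$, since contracting any other edge would preserve that coefficient. If some $w$ is adjacent to $u$ but not to $v$, then contracting $uw$ shows that $wv$ also has nonzero coefficient. Every edge then meets $\{w,v\}$ as well, so $uw$ is a component of $G$, which is impossible. By symmetry, every vertex other than $u$ and $v$ is adjacent to both, and $G=K_{2,n-2}$. Proposition \ref{degree1} gives the converse.
\end{example}

\begin{example}
The contractions of $\cone(\Gamma)$ are the cones over the induced minors of $\Gamma$. For $m\geq 2$ the graph $K_{2,m}$ is not a cone, so the only obstruction of size $m$ that is a cone is $\cone(K_{2,m})$. Now take any class of graphs closed under induced minors. By Theorem \ref{main}, all of the modules $\IH_{2i}$ are finitely generated over the cones on this class if and only if the class omits some $K_{2,m}$.

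Over the class of all cones, $\IH_2$ is generated by graphs with four vertices, by Example \ref{IH2}. On the other hand, Proposition \ref{degree2} shows that $\IH_4$ needs a new generator on $\cone(K_{2,m})$ for every $m\geq 6$.
\end{example}

\end{document}
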